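\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convex fractional flows by the maximum principle]{A short proof of convergence for the volume preserving fractional mean curvature flow of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
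Julin and La Manna proved that a convex $C^{1,1}$ set moving by volume preserving fractional mean curvature stays smooth for all times and approaches a ball at an exponential rate. We give a short proof of their theorem by two applications of the maximum principle. The first bounds the principal curvatures by the fractional mean curvature, and replaces the Schauder theory of the original proof. The second is a reflection argument which gives the exponential rate directly, without the fractional Alexandrov theorem or the stability of the ball.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 1$ and $s\in(0,1)$. A family of sets $E_t\subset\R^{n+1}$ is a volume preserving fractional mean curvature flow when its outer normal velocity is
\begin{equation}\label{eq:flow}
V_t=\bar H^s_{E_t}-H^s_{E_t}\qquad\text{on }\pa E_t .
\end{equation}
Here
\[
H^s_E(x)=\mathrm{p.v.}\int_{\R^{n+1}}\frac{\chi_{\R^{n+1}\setminus E}(y)-\chi_E(y)}{|y-x|^{n+1+s}}\,dy
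\]
is the fractional mean curvature and the bar denotes its mean value over the boundary. The flow keeps the volume fixed and decreases the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}. Its only smooth bounded equilibria are balls, by the fractional Alexandrov theorem \cite{CFSW,CFMN}.

For the classical mean curvature, Huisken \cite{Hui} showed that the volume preserving flow takes uniformly convex sets to balls. The fractional version was reached in several stages. Chambolle, Novaga and Ruffini \cite{CNR} showed that convexity is preserved. Cinti, Sinestrari and Valdinoci \cite{CSV} bounded the inner and outer radii and the fractional mean curvature of smooth convex solutions, and Julin and La Manna \cite{JL} constructed smooth solutions for a short time. Cesaroni and Novaga \cite{CN} proved, through a \L ojasiewicz--Simon inequality, that the ball is exponentially stable. These works left open whether a convex solution can lose regularity while $H^s_{E_t}$ stays bounded. Julin and La Manna \cite{JL2} ruled this out and so obtained the following theorem.

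\begin{mtheorem}
Let $E_0\subset\R^{n+1}$ be a convex set of class $C^{1,1}$ with $|E_0|=|B_1|$. Then \eqref{eq:flow} has a classical solution $(E_t)_{t\geq0}$ starting from $E_0$ and defined for all times. There are $x_0\in\R^{n+1}$, $T\geq1$ and $c>0$ such that for $t\geq T$
\[
\pa E_t=\{x_0+h(x,t)x:x\in\Si^n\}
\qquad\text{and}\qquad
\|h(\cdot,t)-1\|_{C^k(\Si^n)}\leq C_ke^{-ct}\quad\text{for all }k\in\N .
\]
The constants $T$ and $c$ depend on $n$, $s$ and $E_0$, and $C_k$ depends also on $k$.
\end{mtheorem}

The proof in \cite{JL2} turns the bound on $H^s_{E_t}$ into a $C^{1+s}$ bound, derives a quasilinear equation for the gradient of the height function, and proves Schauder estimates for nonlocal parabolic operators with variable coefficients on the sphere. Sharp H\"older estimates for the error terms then give a $C^{2+s+\alpha}$ bound, and the convergence is taken from \cite{CN}. Our proof needs none of these steps. It rests on two observations.

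The first is a pointwise inequality for convex sets. At a point and in a direction $e$ where the normal curvature attains its maximum $\kappa$,
\begin{equation}\label{eq:key}
\nabla^2_\tau H^s_E(e,e)\leq C\kappa^2H^s_E-c\,\kappa^{2+s},
\end{equation}
with constants depending only on $n$ and $s$. The remaining term in the evolution equation of $\kappa$ is at most $\kappa^2H^s_E$, so $\kappa$ is bounded as long as $H^s_E$ is. To prove \eqref{eq:key} we rederive the nonlocal Simons formula of Dipierro, Thompson and Valdinoci \cite{DTV}, and estimate its diffusion term in the manner of the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

The second is that, once $\kappa$ is bounded, a plane of Alexandrov reflection can be moved towards the barycenter of $E_t$ at a speed proportional to its distance from the barycenter. The planes therefore close in on one point exponentially fast. Reflection is a familiar tool for local flows, see \cite{CG,FK,KL}, and its use for \eqref{eq:flow} was suggested in \cite{CSV} as a way to exclude a drift of the limit ball. The comparison of curvatures at reflected points that we need is due to Ciraolo, Figalli, Maggi and Novaga \cite{CFMN}.

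Like \cite{JL2}, we start from the short time existence theorem \cite{JL} and from the a priori estimates \cite{CNR,CSV}. No other result on the flow is assumed. Unlike the regularity step of \cite{JL2}, our curvature estimate uses convexity in an essential way.

Section 2 states the quoted results and some elementary facts. We prove the curvature bound in Section 3 and carry out the reflection argument in Section 4. The Main Theorem is deduced in Section 5.

\section{Notation and preliminary results}

The sets $E$ and $E_t$ are open and bounded. For a smooth convex set $E$ we denote by $\nu$ the outer unit normal, by $A\geq0$ the second fundamental form, and by
\[
\kappa_E=\max\{A_x(e,e):x\in\pa E,\ e\perp\nu(x),\ |e|=1\}>0
\]
the largest principal curvature. The symbols $\nabla_\tau$, $\Div_\tau$ and $\nabla_\tau^2$ stand for the gradient, the divergence and the covariant Hessian on a hypersurface, and $\nabla$ for the Euclidean gradient. Given a unit vector $e$, we write $x_e=\la x,e\ra$. If $\pa E=\{x_0+h(x)x:x\in\Si^n\}$ with $h>0$, we call $h$ the height function of $E$ about $x_0$.

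\subsection{Short time existence and a priori estimates}
Fix $0<\alpha<(1-s)/2$. Part (i) below is the main theorem of \cite{JL}. Part (ii) is its quantitative form \cite[Section 5]{JL}, which is also stated in \cite[Theorem 3.2]{CN}, in the case of the sphere.

\begin{theorem}\label{thm:short}
Let $G$ be a bounded set of class $C^{1,1}$. There are $\eps,T_G>0$ with the following properties.
\begin{itemize}
\item[(i)] For every initial set at $C^{1+s+\alpha}$-distance less than $\eps$ from $G$, the flow \eqref{eq:flow} has a unique classical solution on $[0,T_G]$, and it is smooth for $t>0$.
\item[(ii)] If $G=B_1$, these solutions have height functions about the origin which satisfy $\|h(\cdot,T_G)\|_{C^k(\Si^n)}\leq C_k$ for all $k$, with $C_k$ independent of the initial set.
\end{itemize}
\end{theorem}

The next statement combines \cite{CNR} with \cite[Theorem 1.1]{CSV}.

\begin{theorem}\label{thm:apriori}
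A classical solution $(E_t)_{t\in[0,T_0)}$ of \eqref{eq:flow}, $T_0\leq\infty$, which starts from a convex set remains convex. If it is smooth up to $t=0$, there are points $x_t$ and constants $r,R,M>0$, depending only on $n$, $s$ and $E_0$, such that
\begin{equation}\label{eq:apriori}
B_r(x_t)\subset E_t\subset B_R(x_t)\qquad\text{and}\qquad 0<H^s_{E_t}\leq M\qquad\text{for all }t\in[0,T_0).
\end{equation}
\end{theorem}

When the points of $\pa E_t$ move with velocity $V\nu$, the normal, the metric and the second fundamental form obey the classical equations (see e.g.\ \cite[Section 2]{CSV})
\begin{equation}\label{eq:evolution}
\pa_t\nu=-\nabla_\tau V,\qquad \pa_tg=2VA,\qquad \pa_tA=-\nabla_\tau^2V+VA^2 .
\end{equation}

\subsection{Preliminary results}
Let $E$ be smooth and convex, and let $x,y\in\pa E$. By Blaschke's rolling theorem \cite{BS}, the ball of radius $1/\kappa_E$ tangent to $\pa E$ from inside at $x$ is contained in $E$. Hence the point $x+(\nu(y)-\nu(x))/\kappa_E$ belongs to $\bar E$, and so it lies below the tangent plane at $y$. This is the first of the inequalities
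\begin{equation}\label{eq:roll}
1-\la\nu(x),\nu(y)\ra\leq\kappa_E\la y-x,\nu(y)\ra,\qquad |\nu(y)-\nu(x)|\leq\kappa_E|y-x| .
\end{equation}
Exchanging $x$ and $y$ and adding gives $|\nu(y)-\nu(x)|^2\leq\kappa_E\la y-x,\nu(y)-\nu(x)\ra$, which implies the second.

If $B_r\subset E\subset B_R$ and $\kappa_E\leq\Lambda$, the height function of $E$ about the origin satisfies
\begin{equation}\label{eq:C2}
\|h\|_{C^2(\Si^n)}\leq C(n,r,R,\Lambda).
\end{equation}
Indeed, $r\leq h\leq R$, and with $W=(h^2+|\nabla_\tau h|^2)^{1/2}$ convexity gives $h^2/W=\la hx,\nu\ra\geq r$. This bounds $\nabla_\tau h$. The formula $WA=h^2g_{\Si^n}+2\,dh\otimes dh-h\nabla_\tau^2h$ then bounds $\nabla^2_\tau h$.

In order to differentiate $H^s_E$ we regularize the kernel. Throughout the paper we set
\[
p=n+1+s,\qquad K_\delta(y)=(|y|^2+\delta^2)^{-p/2},\qquad\text{so that}\qquad \nabla K_\delta(y)=-\frac{p\,y}{|y|^2+\delta^2}K_\delta(y).
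\]
For $\delta>0$ we define a smooth function on the whole of $\R^{n+1}$ by
\[
H_\delta(x)=\int_{\R^{n+1}}K_\delta(y)\,dy-2\int_EK_\delta(y-x)\,dy .
\]
The following lemma is standard.

\begin{lemma}\label{lem:approx}
Let $E$ be smooth and convex. Then $H_\delta\to H^s_E$ in $C^2(\pa E)$ as $\delta\to0$, and
\begin{equation}\label{eq:boundary}
H^s_E(x)=\frac2s\int_{\pa E}\frac{\la y-x,\nu(y)\ra}{|y-x|^{p}}\,d\Ha^n_y .
\end{equation}
\end{lemma}

\begin{proof}
Write $H_0=H^s_E$. Let $x\in\pa E$ and let $P\supset E$ be the supporting half-space at $x$. By symmetry $H_\delta(x)=2\int_{P\setminus E}K_\delta(y-x)\,dy$ for all $\delta\geq0$. Parametrizing $P\setminus E$ by $x+\sigma(y-x)$, with $y\in\pa E$ and $\sigma\geq1$, we find
\[
H_\delta(x)=2\int_{\pa E}\la y-x,\nu(y)\ra\,\Phi_\delta(|y-x|^2)\,d\Ha^n_y,
\qquad
\Phi_\delta(q)=\int_1^\infty\frac{\sigma^n\,d\sigma}{(\sigma^2q+\delta^2)^{p/2}} .
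\]
For $\delta=0$ this is \eqref{eq:boundary}. Moreover $|\Phi_\delta^{(j)}(q)|\leq C_jq^{-p/2-j}$, and $\Phi_\delta\to\Phi_0$ smoothly on compact subsets of $(0,\infty)$. After a cutoff it is thus enough to consider $x=F(\xi)$ and $y=F(\xi+w)$ in one chart $F$, with $w\in\R^n$ as the variable of integration. The smooth functions $\la y-x,\nu(y)\ra$ and $|y-x|^2$ vanish to second order at $w=0$ for every $\xi$. Hence they and their $\xi$-derivatives are $O(|w|^2)$, while $|y-x|\geq c|w|$. The integrand and its first two $\xi$-derivatives are therefore bounded by the locally integrable function $C|w|^{1-n-s}$, uniformly in $\delta$. Since they converge uniformly away from $w=0$, the claim follows.
\end{proof}

\section{Estimate for the principal curvatures}

We begin with the inequality \eqref{eq:key}, which concerns a single set.

\begin{lemma}\label{lem:key}
Let $E$ be smooth and convex, and let $\kappa=\kappa_E$ be attained at $x\in\pa E$ in the unit direction $e$. Then, for a constant $c_0=c_0(n,s)>0$,
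\[
\nabla_\tau^2H^s_E(x)(e,e)\leq s(p+1)\,\kappa^2H^s_E(x)-c_0\,\kappa^{2+s}.
\]
\end{lemma}

\begin{proof}
The three terms scale in the same way, so we may assume $\kappa=1$ and $x=0$. Let $\nu_0=\nu(0)$ and consider the tangent field $X=\nu_e(e-\nu_e\nu)$ on $\pa E$. Since all principal curvatures lie in $[0,1]$,
\begin{equation}\label{eq:X}
|X|\leq1\qquad\text{and}\qquad \Div_\tau X=A(e-\nu_e\nu,e-\nu_e\nu)-\nu_e^2\tr A\leq1 .
\end{equation}

The divergence theorem gives $\nabla H_\delta(z)=2\int_{\pa E}K_\delta(y-z)\nu(y)\,d\Ha^n_y$ for all $z\in\R^{n+1}$. The geodesic through $0$ with velocity $e$ has acceleration $-\nu_0$ there, and so
\[
\tfrac12\nabla_\tau^2H_\delta(0)(e,e)=\tfrac12\big(\pa_e^2H_\delta-\pa_{\nu_0}H_\delta\big)(0)
=-\int_{\pa E}\big(\la\nabla K_\delta,\nu_e\,e\ra+\la\nu,\nu_0\ra K_\delta\big)\,d\Ha^n .
\]
We insert $\nu_e\,e=X+\nu_e^2\nu$, integrate the term with $X$ by parts, and add and subtract $\int_{\pa E}K_\delta$. The result is a form of \cite[Theorem 1.1]{DTV}:
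\begin{equation}\label{eq:simons}
\begin{split}
\tfrac12\nabla_\tau^2H_\delta(0)(e,e)
&=\int_{\pa E}\Big(1-\la\nu,\nu_0\ra+\frac{p\,\nu_e^2}{|y|^2+\delta^2}\la y,\nu\ra\Big)K_\delta\,d\Ha^n_y\\
&\qquad-\int_{\pa E}(1-\Div_\tau X)K_\delta\,d\Ha^n=:I_\delta-J_\delta .
\end{split}
\end{equation}

By \eqref{eq:roll} we have $0\leq1-\la\nu,\nu_0\ra\leq\la y,\nu\ra$ and $|\nu_e|\leq|\nu-\nu_0|\leq|y|$. Hence \eqref{eq:boundary} yields
\[
I_\delta\leq(p+1)\int_{\pa E}\frac{\la y,\nu\ra}{|y|^p}\,d\Ha^n_y=\frac{s(p+1)}2H^s_E(0).
\]

The integrand of $J_\delta$ is nonnegative by \eqref{eq:X}. For $\delta\leq p$ we may therefore replace $K_\delta$ by the smaller kernel $K_p$, which satisfies $|\nabla K_p|\leq\frac12K_p$. Integrating by parts again,
\[
J_\delta\geq\int_{\pa E}\big(K_p+\la X,\nabla K_p\ra\big)\,d\Ha^n
\geq\frac12\int_{\pa E}K_p\la\nu,\nu_0\ra\,d\Ha^n
=\frac12\int_E\pa_{\nu_0}K_p\,dy .
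\]
By convexity $\la y,\nu_0\ra<0$ in $E$, so $\pa_{\nu_0}K_p>0$ there. As $E$ contains $B_1(-\nu_0)$, the last integral is at least
\[
c_0:=\int_{B_1(-\nu_0)}\pa_{\nu_0}K_p\,dy>0,
\]
a number which depends only on $n$ and $s$. We insert the two bounds in \eqref{eq:simons} and let $\delta\to0$, using Lemma \ref{lem:approx}.
\end{proof}

\begin{proposition}\label{prop:curvature}
Let $(E_t)_{t\in[0,T_0)}$ be a smooth convex solution of \eqref{eq:flow} and let $M$ be as in \eqref{eq:apriori}. Then, for a constant $C=C(n,s)$,
\[
\kappa_{E_t}\leq\Lambda:=\max\{\kappa_{E_0},\,CM^{1/s}\}\qquad\text{for all }t\in[0,T_0).
\]
\end{proposition}

\begin{proof}
Parametrize the flow over $\pa E_0$ so that points move with velocity $V\nu$, and fix $t_1<T_0$. Let $\kappa$ be the maximum of $A(e,e)/g(e,e)$ over all nonzero tangent vectors $e$ and all $t\in[0,t_1]$. If it is attained at $t=0$, then $\kappa=\kappa_{E_0}$. Otherwise it is attained at a time $t>0$ and in a unit principal direction $e$ with curvature $\kappa=\kappa_{E_t}$. At that point \eqref{eq:evolution}, Lemma \ref{lem:key} and $\bar H^s_{E_t}>0$ give
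\[
0\leq\pa_t\frac{A(e,e)}{g(e,e)}
=\nabla_\tau^2H^s_{E_t}(e,e)+(H^s_{E_t}-\bar H^s_{E_t})\kappa^2
\leq\kappa^2\big((p+2)M-c_0\kappa^s\big).
\]
Thus $\kappa^s\leq(p+2)M/c_0$.
\end{proof}

\section{Reflection estimates for the flow}

Given a unit vector $e$ and $\lambda\in\R$, let $x^*=x-2(x_e-\lambda)e$ be the reflection of $x$ in the plane $\{x_e=\lambda\}$. We say that $E$ \emph{reflects at} $(e,\lambda)$ if
\[
x\in E\ \text{ and }\ x_e>\lambda\quad\Longrightarrow\quad x^*\in E .
\]
The next lemma is the computation of \cite{CFMN}, expressed in terms of the barycenter.

\begin{lemma}\label{lem:reflect}
Let $E$ be a smooth convex set with $|E|=|B_1|$, diameter at most $2R$ and barycenter $b$. Suppose that $E$ reflects at $(e,\lambda)$, and let $m=\lambda-b_e$. Then $m\geq0$, with equality only if $E=E^*$. Moreover, there is $c_1=c_1(n,s,R)>0$ such that for $x\in\pa E$
\begin{align}
H^s_E(x)-H^s_E(x^*)&\geq c_1m\,|x-x^*| &&\text{if }x_e>\lambda\text{ and }x^*\in\pa E,\label{eq:ref-a}\\
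\la\nabla_\tau H^s_E(x),e\ra&\geq c_1m &&\text{if }x_e=\lambda\text{ and }\nu_e(x)=0.\label{eq:ref-b}
\end{align}
\end{lemma}

\begin{proof}
The set $D=E\setminus E^*$ lies in $\{y_e<\lambda\}$ and $E\setminus D$ is symmetric. Therefore
\[
\int_D(\lambda-y_e)\,dy=\int_E(\lambda-y_e)\,dy=|B_1|\,m,
\]
which proves the first claim. Now let $x\in\R^{n+1}$ satisfy $x_e>\lambda$ and $\dist(x,E)\leq1$, and let $\delta\leq1$. For $y\in D$ we have $|y-x|\leq2R+1$ and $|y-x|^2-|y-x^*|^2=2|x-x^*|(\lambda-y_e)$. Hence, by the mean value theorem,
\[
H_\delta(x)-H_\delta(x^*)=2\int_D\big(K_\delta(y-x^*)-K_\delta(y-x)\big)\,dy
\geq c\,|x-x^*|\int_D(\lambda-y_e)\,dy=c_1m\,|x-x^*| .
\]
Letting $\delta\to0$ gives \eqref{eq:ref-a}. For $x$ as in \eqref{eq:ref-b}, we apply the inequality at $x+\eps e$ and let $\eps\to0$ to get $\pa_eH_\delta(x)\geq c_1m$. Since $e$ is tangent at $x$, Lemma \ref{lem:approx} gives \eqref{eq:ref-b}.
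\end{proof}

\begin{proposition}\label{prop:round}
Let $(E_t)_{t\geq0}$ be a smooth convex solution of \eqref{eq:flow} with $|E_0|=|B_1|$ and $\bar E_0\subset B_{\rho_0}$. Let $R$, $\Lambda$ and $c_1$ be as in \eqref{eq:apriori}, Proposition \ref{prop:curvature} and Lemma \ref{lem:reflect}, and set
\[
\gamma=\frac{c_1}{2\Lambda},\qquad\rho(t)=\rho_0\exp(-\gamma t).
\]
Then there is $x_0\in\R^{n+1}$ such that $B_{1-3\rho(t)}(x_0)\subset E_t\subset B_{1+3\rho(t)}(x_0)$ whenever $3\rho(t)<1$.
\end{proposition}

\begin{proof}
Let $b(t)$ be the barycenter of $E_t$, and define $z(t)$ by $z'=\gamma(b-z)$, $z(0)=0$. Fix a unit vector $e$ and set $\lambda(t)=z_e(t)+\rho(t)$ and $m(t)=\lambda(t)-b_e(t)$. Then
\begin{equation}\label{eq:ode}
\lambda'=-\gamma m .
\end{equation}

\smallskip
\emph{Step 1: $E_t$ reflects at $(e,\lambda(t))$ for every $t\geq0$.}
At time $t$ the star refers to the plane $\{x_e=\lambda(t)\}$, and $d_t$ is the signed distance from $\pa E_t$, negative in $E_t$. Call $t$ \emph{critical} if some $x\in\pa E_t$ satisfies
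\[
\text{(a)}\quad x_e>\lambda(t)\ \text{ and }\ x^*\notin E_t,
\qquad\text{or}\qquad
\text{(b)}\quad x_e=\lambda(t)\ \text{ and }\ \nu_e(x)\leq0 .
\]
The time $0$ is not critical. The critical times form a closed set: in (a) we have $\pa_ed_t\leq0$ somewhere on the segment $[x^*,x]$, so a limit of such points which falls on the plane satisfies (b). If $t$ is not critical, then $E_t$ reflects at $(e,\lambda(t))$. Indeed, given $y\in E_t$ with $y_e>\lambda(t)$, choose $\sigma>0$ with $x=y+\sigma e\in\pa E_t$. Then $y^*\in[x^*,y]\subset E_t$.

We may thus assume that there is a first critical time $t_0>0$. By continuity $E_{t_0}$ still reflects at $(e,\lambda(t_0))$, so Lemma \ref{lem:reflect} applies and $m(t_0)\geq0$. We claim that $m(t_0)=0$. In the two cases below all derivatives are taken at $t_0$.

Suppose that $x$ satisfies (a), and let $x(t)\in\pa E_t$ move through $x$ with velocity $V\nu$. Shortly before $t_0$ we have $x(t)^*\in E_t$. Hence $x^*\in\pa E_{t_0}$, and the reflected set touches $\pa E_{t_0}$ from inside at $x^*$, so that $\nu(x^*)=\nu(x)-2\nu_e(x)e$. In particular $2|\nu_e(x)|\leq\Lambda|x-x^*|$ by \eqref{eq:roll}. The velocity of $x(t)^*$ is $V(x)\nu(x^*)+2\lambda'e$, and so \eqref{eq:ref-a} and \eqref{eq:ode} give
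\[
0\leq\frac{d}{dt}\,d_t(x(t)^*)=V(x)-V(x^*)-2\lambda'\nu_e(x)\leq(\gamma\Lambda-c_1)\,m\,|x-x^*| .
\]

Suppose that $x$ satisfies (b). Then $\nu_e(x)=0$, since otherwise $x+\eps e\in E_{t_0}$ and $x-\eps e\notin E_{t_0}$ for small $\eps>0$. By the implicit function theorem there is a curve
\[
x(t)=x+(\lambda(t)-\lambda(t_0))e+a(t)\nu(x)\in\pa E_t,\qquad a(t_0)=0 .
\]
It stays on the moving plane, so $\nu_e(x(t))>0$ for $t<t_0$, and its tangential velocity at $t_0$ is $\lambda'e$. Therefore \eqref{eq:evolution}, \eqref{eq:ref-b} and \eqref{eq:ode} give
\[
0\leq-\frac{d}{dt}\,\nu_e(x(t))=-\la\nabla_\tau H^s_{E_{t_0}}(x),e\ra-\lambda'A(e,e)\leq(\gamma\Lambda-c_1)\,m .
\]

Since $\gamma\Lambda<c_1$, in both cases $m(t_0)=0$. Thus $E_{t_0}$ is symmetric about $\{x_e=\lambda(t_0)\}$, and by uniqueness so is $E_t$ for $t\geq t_0$. For these times $b_e(t)=\lambda(t_0)$, and \eqref{eq:ode} forces $\lambda(t)=\lambda(t_0)$. Hence the assertion of Step 1 holds also after $t_0$.

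\smallskip
\emph{Step 2: $E_t$ is close to a ball} (cf.\ \cite{FK} and \cite[Lemma 3.5]{KL}).
Let $x\in E_t$ and $y\notin E_t$, and choose $e=(x-y)/|x-y|$. Then $x_e+y_e\leq2\lambda(t)$, for otherwise $y\in[x^*,x]\subset E_t$ by Step 1. It follows that
\[
|x-z|^2-|y-z|^2=|x-y|\,(x_e+y_e-2z_e)\leq2\rho\,\big(|x-z|+|y-z|\big),
\]
that is, $|x-z|\leq|y-z|+2\rho$. Since $|E_t|=|B_1|$, we have $\inf_{y\notin E_t}|y-z|\leq1\leq\sup_{x\in E_t}|x-z|$, and therefore
\[
B_{1-2\rho}(z)\subset E_t\subset B_{1+2\rho}(z).
\]
Finally, $m\geq0$ for every $e$ means that $|b-z|\leq\rho$. Thus $|z'|\leq\gamma\rho=-\rho'$, and $z(t)$ has a limit $x_0$ with $|z(t)-x_0|\leq\rho(t)$.
\end{proof}

\section{Global existence and $C^k$-estimates for the flow}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:short} there is a classical solution on a maximal interval $[0,T_0)$, and it is smooth for $t>0$. By Theorem \ref{thm:apriori} it is convex. After a small shift of time we may assume that it is smooth up to $t=0$. Then \eqref{eq:apriori} holds, and $\kappa_{E_t}\leq\Lambda$ by Proposition \ref{prop:curvature}.

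Suppose that $T_0<\infty$. By \eqref{eq:C2} the height functions of $E_t$ about $x_t$ are bounded in $C^2(\Si^n)$, and they are at least $r$. Hence, along a sequence $t_j\to T_0$, the sets $E_{t_j}-x_{t_j}$ converge in $C^{1+s+\alpha}$ to a set $G$ of class $C^{1,1}$. For large $j$, Theorem \ref{thm:short}(i) extends the solution up to the time $t_j+T_G>T_0$, a contradiction. Thus $T_0=\infty$.

Let $x_0$ and $\gamma$ be given by Proposition \ref{prop:round}. For large $t$ we have $B_{1/2}(x_0)\subset E_t\subset B_2(x_0)$, and by the same proposition and \eqref{eq:C2} the height function about $x_0$ satisfies
\[
\|h(\cdot,t)-1\|_{C^0(\Si^n)}\leq Ce^{-\gamma t}\qquad\text{and}\qquad\|h(\cdot,t)\|_{C^2(\Si^n)}\leq C .
\]
By interpolation $h(\cdot,t)\to1$ in $C^{1+s+\alpha}(\Si^n)$. We may therefore apply Theorem \ref{thm:short}(ii) to the initial set $E_t-x_0$ for every large $t$. This gives a time $T\geq1$ such that $\|h(\cdot,t)\|_{C^k(\Si^n)}\leq C_k$ for all $t\geq T$ and all $k$. Interpolating once more, we conclude that for $t\geq T$
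\[
\|h(\cdot,t)-1\|_{C^k(\Si^n)}\leq C_k\|h(\cdot,t)-1\|_{C^0(\Si^n)}^{1/2}\|h(\cdot,t)-1\|_{C^{2k}(\Si^n)}^{1/2}\leq C_k'e^{-\gamma t/2}.\qedhere
\]
\end{proof}

\end{document}
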